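\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

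\begin{document}

\title{Gaussian bounds for Kolmogorov equations with coefficients\\
measurable in time and in the degenerate variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness and two-sided Gaussian bounds for the fundamental solution of a
degenerate Kolmogorov operator in non-divergence form, of any step. The diffusion matrix is
$\frac12$-H\"older continuous in the non-degenerate variables, and only measurable in time and in
all the degenerate variables. Any positive H\"older exponent suffices if the matrix is also
uniformly continuous in space, with an arbitrary modulus. Without continuity a threshold is
unavoidable: we construct a Langevin operator, H\"older continuous in velocity with a small
exponent, for which both Gaussian bounds fail.
\end{abstract}

\section{Introduction}
We ask how much regularity the coefficients of a degenerate Kolmogorov operator need for its
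fundamental solution to obey Gaussian bounds. For $1\le d<N$, let $\cL=\cA+Y$, where
\[
 \cA=\frac12\sum_{i,j=1}^d a_{ij}(t,x)\p_{ij}+\sum_{i=1}^d a_i(t,x)\p_i+a(t,x),\qquad
 Y=\p_t+\langle Bx,\nabla_x\rangle,\qquad (t,x)\in\R\times\R^N,
\]
and $B$ is a constant $N\times N$ matrix. The basic example, with $N=2$ and $d=1$, is
\begin{equation}\label{langevin}
 \tfrac12A(t,v,x)\p_{vv}+v\p_x+\p_t,
\end{equation}
associated with the Langevin system $dV_t=\sqrt{A(t,V_t,X_t)}\,d\mathsf W_t$, $dX_t=V_t\,dt$.
The dependence of $A$ on $(t,x)$ describes the medium in which the particle moves, and a medium may
well be discontinuous. We shall see that no regularity in these variables is needed, provided that
there is enough of it in $v$.

\subsection{Main assumptions}
\begin{assumption}[\bf Coercivity]\label{a1}
The coefficients are Borel measurable. The matrix $A=(a_{ij})$ is symmetric,
$\mu^{-1}I_d\le A\le\mu I_d$, and $|a_i|,|a|\le M$.
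\end{assumption}

\begin{assumption}[\bf H\"ormander condition]\label{a2}
The Lie algebra generated by $\p_1,\dots,\p_d,Y$ has rank $N+1$.
\end{assumption}

By \cite{LP} we may then use coordinates $x=(x^{(0)},\dots,x^{(q)})$, with $x^{(j)}\in\R^{d_j}$ and
$d_0=d$, in which the blocks $B_{jk}$ of $B$ vanish for $j>k+1$ and $B_j:=B_{j,j-1}$ has rank $d_j$.
We call $v=x^{(0)}$ the \emph{velocity} and $x'=(x^{(1)},\dots,x^{(q)})$ the \emph{degenerate
variables}. The symbols $\nabla$, $\dv$ and $\Delta$ refer to $v$ only, and
\[
 [\phi]_\alpha:=\sup_{t,\,x',\,v\ne\bar v}
 \frac{|\phi(t,v,x')-\phi(t,\bar v,x')|}{|v-\bar v|^\alpha}.
\]

\begin{assumption}[\bf Regularity in velocity]\label{a3}
$[A]_\alpha\le M$ for some $\alpha\in\,]0,1]$.
\end{assumption}

Coefficients given on a time strip are extended by $A=I_d$, $a_i=a=0$. We fix $T_0>0$ and set
$\cS_T=\,]-\infty,T[\,\times\R^N$. We denote by $\Gamma^\delta(t,x;T,\cdot)$ the normal density with
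mean $e^{(T-t)B}x$ and covariance $\delta\,\cC(T-t)$, where
$\langle\cC(\tau)\xi,\xi\rangle=\int_0^\tau|(e^{sB^*}\xi)^{(0)}|^2ds$.

\begin{definition}[\bf Intrinsic cylinders]\label{cyl}
Let $D_r=\operatorname{diag}(rI_{d_0},r^3I_{d_1},\dots,r^{2q+1}I_{d_q})$, $Q=\sum_j(2j+1)d_j$ and
$\cK_s=\,]-s,s[^{N+1}$. For $z=(t,x)$ and $r>0$ we set
\begin{gather*}
 \Psi_{z,r}(s,y)=(t+r^2s,\ e^{r^2sB}x+D_ry),\qquad H_r(z)=\Psi_{z,r}(\cK_1),\\
 \|f\|_{z,r}=\|f\circ\Psi_{z,r}\|_{L^2(\cK_1)},\qquad
 \cE(u;z,r)=\min_{\xi\in\R^d}\|\nabla u-\xi\|_{z,r}.
\end{gather*}
\end{definition}

\subsection{Main results}
For H\"older continuous coefficients, the fundamental solution was studied by the parametrix method
in \cite{Po,DP,DM}. Lucertini, Pagliarani and Pascucci \cite{LPP} allowed coefficients that are
measurable in time and H\"older continuous in \emph{all} space variables. They proved existence,
two-sided Gaussian bounds, and bounds for the first two velocity derivatives. Kinetic operators with
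rougher drifts are treated in \cite{CMPZ,RZ,MP}, and Schauder estimates under a Dini condition in all
space variables are proved in \cite{BBS}. Dong and Wang \cite{DW} recently showed that Schauder
estimates involving only regularity in velocity are false.

Two other theories dispense with regularity in $x'$. If $\alpha=1$, then $\cL$ can be written in
divergence form with bounded coefficients, and the results of \cite{LaPP,AR2,AIN} apply. For kinetic
operators with merely measurable $A$, Aleksandrov and Harnack inequalities are now available
\cite{HZ,LMM}. These cannot yield Gaussian bounds, which fail at that level of generality even for
$d=N=1$ \cite{FK}. We know of no earlier result giving Gaussian bounds for $\alpha<1$ without a
modulus of continuity in $x'$.

In our setting $\cA u$ has to be read as a product of Young type. Let $\phi_r$ denote the
mollification of $\phi$ in the variable $v$ at scale $r$.

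\begin{definition}[\bf Solution]\label{sol}
Let $u$ be continuous on $\cS_T$, with $\nabla u\in L^2_{\rm loc}$. Assume that, for some
$\beta>1-\alpha$,
\begin{equation}\label{class}
 \int_K\cE(u;z,r)\,dz=O(r^\beta)\quad\text{as }r\to0,\qquad\text{for every compact }K\subset\cS_T.
\end{equation}
By Lemma \ref{pair}, $\langle\p_{ij}u,\phi\rangle:=-\lim_{r\to0}\int\p_ju\,\p_i\phi_r$ exists for
every bounded, compactly supported $\phi$ with $[\phi]_\alpha<\infty$. We say that $u$ solves
$\cL u=0$ if, for all $\varphi\in C_c^\infty(\cS_T)$,
\[
 \langle\cL u,\varphi\rangle:=\frac12\sum_{i,j}\langle\p_{ij}u,a_{ij}\varphi\rangle
 +\int\Big(\sum_ia_i\p_iu+au\Big)\varphi+\int u\,Y^*\varphi=0.
\]
\end{definition}

\begin{definition}[\bf Fundamental solution]\label{fund}
A fundamental solution is a continuous function $p(t,x;T,y)$, $t<T$, such that $p(\cdot,\cdot;T,y)$
solves $\cL u=0$ on $\cS_T$, and $\int p(t,x;T,\xi)g(\xi)d\xi\to g(y)$ as $(t,x)\to(T,y)$ for every
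$g\in C_b(\R^N)$.
\end{definition}

\begin{theorem}[\bf Existence, uniqueness and Gaussian bounds]\label{main}
There are $\alpha_*=\alpha_*(\mu,B)<\frac12$ and $\eta_*=\eta_*(\mu,B,\alpha)>0$ with the following
property. Let Assumptions \ref{a1}--\ref{a3} hold, together with one of the conditions
\begin{itemize}
\item[\rm(M)] $\alpha>\alpha_*$, for instance $\alpha=\frac12$;
\item[\rm(C)] for some $\varrho>0$, $|A(t,x)-A(t,y)|\le\eta_*$ whenever $|x-y|\le\varrho$.
\end{itemize}
Then $\cL$ has a fundamental solution $p$, which is locally H\"older continuous in all its variables
and satisfies the Chapman--Kolmogorov identity. For every $\e>0$ and $0<T-t\le T_0$,
\begin{gather}
 \bar c\,\Gamma^{\bar\mu}(t,x;T,y)\le p(t,x;T,y)\le C\,\Gamma^{\mu+\e}(t,x;T,y),\label{g1}\\
 \|\nabla p(\cdot,\cdot;T,y)\|_{(t,x),\,c\sqrt{T-t}}
 \le\frac{C}{\sqrt{T-t}}\,\Gamma^{\mu+\e}(t,x;T,y).\label{g2}
\end{gather}
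Under {\rm(C)}, the right-hand side of \eqref{g2} also bounds $|\nabla p(t,x;T,y)|$. The positive
constants depend only on $T_0,\mu,B,M,\alpha$, on $\varrho$ under {\rm(C)}, and, in the case of $C$
and $c$, on $\e$. No other non-negative fundamental solution satisfies upper bounds of the form
\eqref{g1}--\eqref{g2}.
\end{theorem}

\begin{remark}
Under (M), nothing beyond measurability is asked in $(t,x')$. Condition (C) holds if $A$ is uniformly
continuous in $x$, uniformly in $t$. Hence Theorem \ref{main} covers all the operators of \cite{LPP}
and recovers the bounds proved there for $p$ and $\nabla p$, with the same constant $\mu+\e$. We claim
no bound for second derivatives; compare the examples in \cite{DW}.
\end{remark}

One would like to drop (M) and (C) altogether. Our second result shows that this is impossible.

\begin{theorem}[\bf Failure for small exponents]\label{counter}
There are $\mu>1$, $\alpha_0>0$, $T_*\in\,]0,T_0]$ and an operator \eqref{langevin} with
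$\mu^{-1}\le A\le\mu$ and $[A]_{\alpha_0}\le1$ such that the following holds. For each $T<T_*$, the
coefficient $A$ is Lipschitz continuous in space, uniformly for $t\le T$, so that $p(\cdot,\cdot;T,y)$
is well defined. However,
\[
 \sup_{0<T<T_*,\ y\in\R^2}\int_{\R^2}p(0,\xi;T,y)\,d\xi=\infty,\qquad
 \inf_{0<T<T_*,\ y\in\R^2}\int_{\R^2}p(0,\xi;T,y)\,d\xi=0.
\]
In particular, both inequalities in \eqref{g1} fail, whatever the constants.
\end{theorem}

For the Langevin operator with large $\mu$, the critical exponent therefore lies strictly between $0$
and $\frac12$. We do not determine its value.

The proof of Theorem \ref{main} uses no parametrix. As in the uniformly parabolic theory of
\cite{Es,DEK}, Gaussian bounds are reduced to the control of a positive adjoint solution. This requires
slightly more than $1-\alpha$ derivatives of $\nabla p$, but only in an $L^1$ sense. The main new point
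is that more than half a derivative is always available. Indeed, by velocity averaging \cite{GLPS}, a
bounded function of $(t,x')$ is almost independent of $x^{(1)}$, in a weak sense, on all but a fraction
$O(r)$ of the cylinders of radius $r$. We exploit this by a compactness method in the style of
\cite{AL}.

Section \ref{s2} treats coefficients independent of the velocity. Theorem \ref{main} is proved in
Section \ref{s3} and Theorem \ref{counter} in Section \ref{s4}. The appendices contain the scaling
rules, a compactness lemma and the product estimate. The table lists the recurring notation.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Notation & Meaning & Reference\\ \hline
$\Psi_{z,r},\ H_r(z),\ \|\cdot\|_{z,r},\ \cE$ & Cylinders and mean oscillation of $\nabla u$
 & Def.~\ref{cyl}\\
$B(r),\ Y_r,\ \cL_{z,r}$ & Rescaled matrix and operators & App.~\ref{sA}\\
$E_0,\ E_1$ & Distance from constants and from affine functions & Sec.~\ref{s2}\\
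$W_s,\ \omega$ & Adjoint solutions and their distance from $1$ & Sec.~\ref{s3}\\ \hline
\end{tabular}
\end{center}

\section{Coefficients independent of the velocity}\label{s2}
In this section $B=B(0)$, that is, only the blocks $B_1,\dots,B_q$ are non-zero. We consider the
\emph{model equation}
\begin{equation}\label{model}
 Y_0u+\tfrac12\dv(G\nabla u)=0,\qquad G=G(t,x')\text{ measurable and symmetric},\quad
 \mu^{-1}I_d\le G\le\mu I_d.
\end{equation}
A weak solution is a distributional solution with $u,\nabla u\in L^2_{\rm loc}$. Throughout,
$0<s<s'\le1$, constants may depend on $\mu,B,s,s'$, and radii are small in terms of the same
quantities. We use the energy inequality and the De Giorgi--Nash--Moser theorem in the following form,
where $C^\gamma$ is the Euclidean H\"older space.

\begin{theorem}[\cite{AR}; see \cite{GIMV} for the kinetic case]\label{dg}
There is $\gamma=\gamma(\mu,B)\in\,]0,1[$ such that every weak solution of
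$Y_0u+\frac12\dv(G\nabla u)=f$ in $\cK_{s'}$ satisfies
\[
 \|\nabla u\|_{L^2(\cK_s)}+\|u\|_{C^\gamma(\cK_s)}\le C\big(\|u\|_{L^2(\cK_{s'})}+\|f\|_\infty\big).
\]
\end{theorem}

\begin{remark}\label{stab}
We have $\dv(G\nabla u)=\sum\p_{ij}(G_{ij}u)$. Hence a sequence of weak solutions bounded in
$L^2(\cK_1)$, with matrices $G_n$, has a subsequence converging locally uniformly to a weak solution
whose matrix is a weak-$*$ limit of $G_n$.
\end{remark}

Let $\cP_0$ be the space of constants and $\cP_1$ that of affine functions of $v$. Both consist of
solutions of \eqref{model} and are invariant under the maps $\Psi_{z,r}$. Set
$E_k(u;z,r)=\min_{\ell\in\cP_k}\|u-\ell\|_{z,r}$.

\begin{proposition}\label{excess}
There is $m=m(\mu,B)>2$ such that every weak solution of \eqref{model} with
$\|u\|_{L^2(\cK_{s'})}\le1$ satisfies
\begin{equation}\label{exc}
 \int_{\cK_s}E_1(u;z,r)\,dz\le C_\beta\,r^{1+\beta}
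\end{equation}
for all $\beta<1-\frac1m$. If $G=G(t)$, then $E_1(u;z,r)\le Cr^2$ for all $z\in\cK_s$.
\end{proposition}

The exponent in Theorem \ref{main} will be $\alpha_*=1/m$. The proof relies on two lemmas.

\begin{lemma}\label{meyers}
There is $m=m(\mu,B)>2$ such that $\|E_0(u;\cdot,r)\|_{L^m(\cK_s)}\le Cr$ for $u$ as above.
\end{lemma}

\begin{proof}
We first bound $\nabla u$ in $L^m_{\rm loc}$ by the argument of Meyers \cite{Me}. Let
$\mathcal TF=\nabla w$, where $Y_0w+\frac\mu2\Delta w=\frac\mu2\dv F$ and $w=0$ for large times. By the
energy identity, $\mathcal T$ has norm at most $1$ on $L^2$. It is a convolution, on a homogeneous
group, with a distribution that is smooth off the origin and homogeneous of degree $-Q-2$. It is
therefore bounded on $L^m$ for $1<m<\infty$ \cite[Section 1]{Fo}. By interpolation we can fix $m>2$ with
$(1-\mu^{-2})\|\mathcal T\|_{L^m\to L^m}<1$. For $\chi\in C_c^\infty(\cK_{s'})$,
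\[
 \big(Y_0+\tfrac\mu2\Delta\big)(\chi u)=\tfrac\mu2\dv\big((I_d-G/\mu)\nabla(\chi u)\big)
 +\dv(uG\nabla\chi)+u\big(Y_0\chi-\tfrac12G:\nabla^2\chi\big).
\]
By Theorem \ref{dg}, $u$ is bounded on the support of $\chi$. Since $\nabla\Gamma^\mu$ is homogeneous of
degree $-Q-1$, we get $\nabla(\chi u)=\mathcal T\big((I_d-G/\mu)\nabla(\chi u)\big)+g$ with
$\|g\|_{L^2}+\|g\|_{L^m}\le C$. The Neumann series converges in both spaces, so
$\|\nabla(\chi u)\|_{L^m}\le C$.

Next we claim that
\begin{equation}\label{poinc}
 E_0(u;z,r/2)\le\tfrac14E_0(u;z,r)+Cr\|\nabla u\|_{z,r}.
\end{equation}
By scaling take $z=0$, $r=1$. If the claim fails, there are solutions with $\|u_n\|_{L^2(\cK_1)}=1$,
$\nabla u_n\to0$ in $L^2$ and $E_0(u_n;0,\frac12)\ge\frac14$. A limit $h$ given by Remark \ref{stab}
satisfies $\nabla h=0$ and $Y_0h=0$. By Assumption \ref{a2} it is constant, a contradiction. Now take
$L^m(\cK_s)$ norms in \eqref{poinc}. The last term contributes at most $Cr$, by Jensen's inequality and
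the first part. Iteration concludes the proof.
\end{proof}

\begin{lemma}[\bf Averaging]\label{aver}
Let $1\le j\le q$ and let $g$, with $|g|\le\mu$, depend only on $(t,x^{(j)},\dots,x^{(q)})$. Let
$\phi\in C_c^\infty(\cK_1)$ and let $\p$ be the derivative in one component of $x^{(j)}$. Set
$Tg(z)=\int(g\circ\Psi_{z,r})\,\p\phi$. Then, for every $\delta>0$,
\[
 |\{z\in\cK_s:\ |Tg(z)|>\delta\}|\le C_{\delta,\phi}\,r^{2j-1}.
\]
\end{lemma}

\begin{proof}
We may suppose that $r$ is small, and that $g$ vanishes when one of its variables leaves $]-1,1[$. Let
$\chi(x^{(0)},\dots,x^{(j-1)})$ be a Schwartz function with $\chi\ge1$ on $\cK_1$ and Fourier transform
supported in the unit ball. Put $F=\chi g$. On $\cK_s$ we have $|TF-\chi Tg|\le Cr$. By Chebyshev's
inequality it suffices to prove $\|TF\|_{L^2}^2\le Cr^{2j-1}\|F\|_{L^2}^2$.

Taking the Fourier transform in $x$, and writing $\xi_\sigma=e^{-r^2\sigma B^*}\xi$, we have
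\[
 \widehat{TF}(t,\xi)=\int_{-1}^1\widehat{\p\phi}(\sigma,-D_r\xi_\sigma)\,
 \widehat F(t+r^2\sigma,\xi_\sigma)\,d\sigma.
\]
The integrand vanishes outside $I_\xi=\{\sigma:|\xi_\sigma^{(j-1)}|\le1\}$. Moreover
$|\widehat{\p\phi}(\sigma,-D_r\xi_\sigma)|^2\le Cr^{2j+1}|\xi_\sigma^{(j)}|$. The curve
$\sigma\mapsto\xi_\sigma^{(j-1)}$ is polynomial of degree at most $q$, so its length inside the unit
ball is at most $C$. Its derivative is $-r^2B_j^*\xi_\sigma^{(j)}$, and $B_j^*$ is injective. Hence
$\int_{I_\xi}|\xi_\sigma^{(j)}|\,d\sigma\le Cr^{-2}$. The Cauchy--Schwarz inequality in $\sigma$ and
Plancherel's theorem give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{excess}]
If $G=G(t)$, the translations $x\mapsto x+e^{tB}y$ preserve the equation. Applying Theorem \ref{dg}
repeatedly to difference quotients, we bound all space derivatives of $u$. By the equation they are
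Lipschitz continuous in $t$, and Taylor's formula gives $E_1\le Cr^2$.

We now prove, by downward induction on $j$, that \eqref{exc} holds for
$\beta<\beta_j:=\min\{1,(2j-1)(1-\frac1m)\}$ whenever $G$ depends only on $(t,x^{(j)},\dots,x^{(q)})$.
The case $j=q+1$ has just been treated, and $j=1$ is the assertion. Assume the claim for $j+1$, and let
$\beta<\beta_j$. Since $\beta_{j+1}=1$, we can fix a small $\theta$ such that solutions $h$ at level
$j+1$ with $\|h\|_{L^2(\cK_1)}\le1$ satisfy
$\int_{\cK_{1/2}}E_1(h;\zeta,\theta)d\zeta\le\frac18\theta^{1+\beta}$.

Let $(\phi_k)$ be dense in $C_c^\infty(\cK_1)$ for the $W^{1,1}$ norm. Call $(z,r)$ \emph{$n$-good} if
$|\int(G\circ\Psi_{z,r})\,\p\phi_k|\le1/n$ for all $k\le n$ and all derivatives $\p$ in $x^{(j)}$. There
is $n$ such that, at every $n$-good pair,
\begin{equation}\label{good}
 \int_{\cK_{1/2}}E_1\big(u;\Psi_{z,r}(\zeta),\theta r\big)\,d\zeta
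 \le\tfrac14\theta^{1+\beta}E_1(u;z,r).
\end{equation}
Otherwise, after rescaling, subtracting an element of $\cP_1$ and normalizing, we find solutions $u_n$
with $\|u_n\|_{L^2(\cK_1)}=E_1(u_n;0,1)=1$ that violate \eqref{good} at the $n$-good pair $(0,1)$. Any
weak-$*$ limit of their matrices is independent of $x^{(j)}$. Remark \ref{stab} then contradicts the
choice of $\theta$.

At the other pairs, the left-hand side of \eqref{good} is at most $C_\theta E_0(u;z,r)$. By Lemma
\ref{aver}, the corresponding points $z$ have measure at most $Cr^{2j-1}$. Let $r_k=\theta^kr_0$,
$s_0=(s+s')/2$ and $s_{k+1}=s_k-C_0r_k$, with $C_0$ as in \eqref{fub} and $r_0$ so small that $s_k>s$
for all $k$. Put $e_k=\int_{\cK_{s_k}}E_1(u;z,r_k)dz$. By \eqref{fub}, H\"older's inequality and Lemma
\ref{meyers},
\[
 e_{k+1}\le\tfrac12\theta^{1+\beta}e_k+Cr_k^{1+(2j-1)(1-1/m)}.
\]
Thus $e_k\le Cr_k^{1+\beta}$. Intermediate radii are covered by the inclusion
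$H_r(z)\subset H_{r_k}(z)$ for $r\le r_k$.
\end{proof}

\section{Construction of the fundamental solution}\label{s3}
In Sections \ref{s31} and \ref{s32} the coefficients are smooth, with bounded derivatives. The
fundamental solution is then the Feynman--Kac kernel of the associated diffusion, and the following facts
are classical (see \cite{DP,LPP} and H\"ormander's theorem). Extended by zero for $t\ge T$, it is smooth
off the diagonal. It solves $\cL p=0$ in $(t,x)$ and $\cL^*p=0$ in $(T,y)$, and satisfies the
Chapman--Kolmogorov identity. Together with its velocity derivatives it has Gaussian upper bounds, which
we use only qualitatively. None of our constants will depend on the smoothness.

Set
\[
 W_s(t,y)=\int_{\R^N}p(s,x;t,y)\,dx,\qquad
 \omega(r)=\sup\{|W_s(t,y)-1|:\ 0<t-s\le2r^2,\ y\in\R^N\}.
\]
Thus $W_s$ solves $\cL^*W_s=0$ with $W_s(s,\cdot)=1$, and $\omega(0^+)=0$. We say that $r$ is
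\emph{$\delta$-admissible} if
\[
 (1+M)r^\alpha\le\delta\qquad\text{and}\qquad\omega(r)\le\delta.
\]
When (C) is assumed, we take $\eta_*=\delta$ and also require $\sqrt N\,r\le\varrho$. Radii smaller than
an admissible one are admissible. We shall prove estimates at admissible radii, and then use them to show
that a radius independent of the smoothness is admissible.

A direct computation shows that, if $\cL^*W=0$ and $\phi$ is smooth, then
\begin{equation}\label{ident}
 \cL^*(W\phi)=\dv(WA\nabla\phi)-W(\cL-a)\phi.
\end{equation}

\subsection{Local estimates at admissible radii}\label{s31}
\begin{lemma}\label{approx}
Let $r$ be $\delta$-admissible, $\delta\le\frac12$, and let $u$ be a smooth solution of $\cL_{z,r}u=f$ in
$\cK_1$.
\begin{itemize}
\item[a)] For $s<1$, $\|\nabla u\|_{L^2(\cK_s)}\le C_s(\|u\|_{L^2(\cK_1)}+\|f\|_\infty)$.
\item[b)] Let $\eta>0$, $\|u\|_{L^2(\cK_1)}\le1$ and $|f|\le\delta$. If $\delta$ is small in terms of
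$\eta,\mu,B$, there is a weak solution $h$ of a model equation with $\|h\|_{L^2(\cK_1)}\le1$ and
$\|u-h\|_{L^2(\cK_{3/4})}\le\eta$. Under {\rm(C)} we may take $G=G(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $\cL$, $A$, $a$ for the rescaled objects. The function $W=W_{t-r^2}\circ\Psi_{z,r}$ satisfies
$\cL^*W=0$ and $|W-1|\le\delta$ in $\cK_1$. For a cut-off function $\chi$ and $\phi=\chi u$,
\[
 0=\int W\cL(\phi^2)=\int W\big(\langle A\nabla\phi,\nabla\phi\rangle+2\phi\cL\phi-a\phi^2\big).
\]
Since $|\phi\cL\phi|\le C|u|(|f|+|u|+|\nabla\phi|)$, this proves a).

Suppose that b) fails along a sequence with $\delta_n\to0$. Then $r_n\to0$, while $W_n-1$, $f_n$ and the
lower order coefficients tend to zero uniformly. So does $A_n-G_n$, where $G_n=A_n|_{v=0}$, or
$G_n=A_n|_{x=0}$ under (C). By a) and by \eqref{ident} with $\phi=u_n$, Lemma \ref{compact} applies. Along
a subsequence, $u_n\to h$ in $L^2_{\rm loc}$ and $G_n\rightharpoonup G$ weakly-$*$. In the sense of
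distributions, \eqref{ident} reads
\[
 -Y_0u_n+\tfrac12\sum\p_{ij}(G_{n,ij}u_n)=\dv(G_n\nabla u_n)+o(1)=\sum\p_{ij}(G_{n,ij}u_n)+o(1).
\]
Hence $h$ is a weak solution of \eqref{model}, a contradiction.
\end{proof}

\begin{proposition}\label{local}
Let $\alpha_*=1/m$. There are $\delta\in\,]0,\frac12]$, $\gamma'>0$, $\beta>1-\alpha$ and $C$, depending
only on $\mu,B,\alpha$, with the following property. Let $R$ be $\delta$-admissible, let
$\cL_{z_0,R}u=0$ in $\cK_1$ and $\|u\|_{L^2(\cK_1)}\le1$. Then:
\begin{itemize}
\item[i)] $\|u\|_{C^{\gamma'}(\cK_{1/2})}\le C$, even if neither {\rm(M)} nor {\rm(C)} holds;
\item[ii)] under {\rm(M)} or {\rm(C)}, $\int_{\cK_{1/2}}\cE(u;z,r)\,dz\le Cr^\beta$ for $r\le1/C$;
\item[iii)] under {\rm(C)}, $|\nabla u|\le C$ on $\cK_{1/2}$.
\end{itemize}
Here the cylinders are those of the matrix $B(R)$.
\end{proposition}

\begin{proof}
For $\ell\in\cP_1$ let $|\ell|=\sup_{\cK_1}|\ell(v)|$, so that $|\cL_{z_0,R}\ell|\le C_1|\ell|$ on
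$\cK_1$. For $k=0,1$, $z=(t,v,x')\in\cK_{3/4}$ and small $r$, define
\[
 F_k(z,r)=\min_{\ell\in\cP_k}\big(\|u-\ell\|_{z,r}+C_1\delta^{-1}r^2|\ell|\big).
\]
Let $\ell$ be a minimizer, and suppose $F:=F_k(z,r)>0$, the other case being trivial. Lemma \ref{approx}
b) applies, at radius $Rr$, to $w=F^{-1}(u-\ell)\circ\Psi_{z,r}$ and gives a model solution $h$. Let
$\theta$ be small. For $\zeta\in\cK_{1/2}$, let $\ell_\zeta$ attain $E_k(h;\zeta,\theta)$; then
$|\ell_\zeta|\le C_\theta$. The competitor $\ell'(\bar v)=\ell(\bar v)+F\ell_\zeta((\bar v-v)/r)$
satisfies
\[
 |\ell'|\le|\ell|+C_\theta F/r,\qquad
 \big|(u-\ell')\circ\Psi_{z,r}-F(w-\ell_\zeta)\big|\le C_\theta rF\quad\text{on }\cK_1.
\]
The maps $\Psi_{\zeta,\theta}$ built with $B(Rr)$ and with $B(0)$ differ by $O(r^2)$, and $h\in C^\gamma$.
Therefore
\[
 F_k(\Psi_{z,r}(\zeta),\theta r)\le
 \big(E_k(h;\zeta,\theta)+\theta^2+C_\theta(\eta+r^\gamma/\delta)\big)F.
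\]
Given $\theta$, we choose $\eta$, then $\delta$, and then $r_0$, so that
\begin{equation}\label{step}
 F_k(\Psi_{z,r}(\zeta),\theta r)\le\big(E_k(h;\zeta,\theta)+2\theta^2\big)F_k(z,r),\qquad r\le r_0.
\end{equation}
Note that $F_k(z,r_0)\le C$. We take $\theta$ small enough for the three iterations below.

For $k=0$ and $\zeta=0$, the factor in \eqref{step} is at most $C\theta^\gamma\le\theta^{\gamma/2}$. Hence
$F_0(z,r)\le Cr^{\gamma/2}$. Summing over dyadic radii gives $|u(z)|\le C$ and
$\|u-u(z)\|_{z,r}\le Cr^{\gamma/2}$. Since $H_{cr}(\bar z)\subset H_r(z)$ when $|z-\bar z|\le cr^{2q+1}$,
this proves i).

Under (M), fix $1-\alpha<\beta<\beta'<1-\frac1m$. By Proposition \ref{excess}, the integral over
$\zeta\in\cK_{1/2}$ of the factor in \eqref{step}, with $k=1$, is at most
$C\theta^{1+\beta'}\le\frac12\theta^{1+\beta}$. Iterating with \eqref{fub} on shrinking cubes, as before,
we obtain $\int_{\cK_{1/2}}F_1(z,r)dz\le Cr^{1+\beta}$.

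Under (C), fix $1-\alpha<\beta<1$. For $k=1$ and $\zeta=0$, the factor is at most
$C\theta^2\le\theta^{1+\beta}$. Hence $F_1(z,r)\le Cr^{1+\beta}$ at every point.

Finally, Lemma \ref{approx} a), applied to $u-\ell$, gives $\cE(u;z,r)\le Cr^{-1}F_1(z,2r)$. This proves
ii), and iii) follows by summing over dyadic radii.
\end{proof}

From now on $\delta$ is fixed as in Proposition \ref{local}, and we simply say \emph{admissible}.

\subsection{Gaussian bounds for smooth coefficients}\label{s32}
Composition with $\Psi_{(T,y),1}$ preserves our assumptions, so we may place the pole at the origin. We
write $u=p(\cdot,\cdot;0,0)$.

\begin{lemma}\label{upper}
If $R$ is admissible, then for $0<T-t\le T_0$
\[
 p(t,x;T,y)\le C\max\{1,(T-t)/R^2\}^{Q/2}\,\Gamma^{\mu+\e}(t,x;T,y),
\]
with $C$ independent of $R$. Neither {\rm(M)} nor {\rm(C)} is needed.
\end{lemma}

\begin{proof}
Let $S(\rho)$ be the supremum of $u$ on $\{t\ge-2\}\setminus H_\rho(0)$, and let
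$S_*=\sup_{\rho\le R}\rho^QS(\rho)$, which is finite. If $\rho\le R$ and $z\in\p H_\rho(0)$, then
$H_{c\rho}(z)$ does not meet $H_{\rho/2}(0)$. Moreover $\int u(t,x)dx=W_t(0,0)\le2$ for $-2R^2\le t<0$. By
Proposition \ref{local} i),
\[
 u(z)^2\le C\rho^{-Q-2}\int_{H_{c\rho}(z)}u^2\le C\rho^{-Q}S(\rho/2)\le C\rho^{-2Q}S_*.
\]
The maximum principle gives $S(\rho)\le C\sup_{\p H_\rho(0)}u$. Hence $S_*^2\le CS_*$, that is,
$S_*\le C$.

For $\lambda\in\R^N$ and $t\le0$, let
\[
 \bar u(t,x)=\exp\Big(\langle\lambda,e^{-tB}x\rangle
 +\tfrac{\mu+\e/2}{2}\langle\cC(-t)\lambda,\lambda\rangle-C_\e t\Big).
\]
With $\pi=|(e^{-tB^*}\lambda)^{(0)}|$ we have $\cL\bar u/\bar u\le-\frac\e4\pi^2+C\pi+M-C_\e\le0$ for a
suitable $C_\e$. On $\p H_\rho(0)\cap\{t\le0\}$ we have $\bar u\ge e^{-C|D_\rho\lambda|}$. By the maximum
principle, $u\le C\rho^{-Q}e^{C|D_\rho\lambda|}\bar u$ outside $H_\rho(0)$. At time $t=-\tau$ take
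$\rho=\min\{R,\sqrt\tau\}$. By \eqref{cov},
$C|D_\rho\lambda|\le\frac\e4\langle\cC(\tau)\lambda,\lambda\rangle+C'_\e$, and $\det\cC(\tau)$ is
comparable to $\tau^Q$. Minimizing over $\lambda$ concludes the proof.
\end{proof}

\begin{proposition}\label{boot}
Under {\rm(M)} or {\rm(C)} there are $R_0,C_*>0$, independent of the smoothness of the coefficients, such
that $R_0$ is admissible and $\omega(R)\le C_*R^\alpha$ for $R\le R_0$.
\end{proposition}

\begin{proof}
Let $R$ be admissible and put $U(t)=\int u(t,x)dx=W_t(0,0)$. Then $U(0^-)=1$ and
$U'=(\tr B)U-\int\cA u\,dx$. Let $\rho\le R/2$ and $\Sigma=[-8\rho^2,-2\rho^2]\times\R^N$. We use the
partition of unity $\chi_z$ of \eqref{part} at radius $\rho$. Let $Z$ be the set of $z$ for which the
support of $\chi_z$ meets $\Sigma$. For $z\in Z$, the times in $H_\rho(z)$ lie in
$[-10\rho^2,-\frac34\rho^2]$. Lemma \ref{upper} therefore gives $\int_Z\|u\|_{z,\rho}\,dz\le C\rho^2$.

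Let $A_z$ be obtained from $A$ by freezing $v$ along the integral curve of $Y$ through $z$. Since $A_z$
does not depend on $v$,
\[
 \int_\Sigma A:\nabla^2u=\int_Z\Big(\int_\Sigma(A-A_z):\nabla^2(\chi_zu)\Big)dz.
\]
In the inner integral we change variables by $\Psi_{z,\rho}$. The rescaled function $\one_\Sigma(A-A_z)$
has supremum and seminorm $[\,\cdot\,]_\alpha$ at most $C\rho^\alpha$ on $\cK_1$. We expand
$\nabla^2(\chi_zu)$. The term containing $\nabla^2u$ is estimated by Lemma \ref{pair} and Proposition
\ref{local} ii), and the others by Lemma \ref{approx} a). Thus the inner integral is at most
$C\rho^{\alpha-2}\|u\|_{z,\rho}$ in absolute value.

In the same way $\int_\Sigma(|\nabla u|+u)\le C\rho$. Hence $|U(-8\rho^2)-U(-2\rho^2)|\le C\rho^\alpha$.
Summing over $\rho,\rho/2,\dots$, we have proved that
\[
 R\text{ admissible}\quad\Longrightarrow\quad\omega(R)\le C_*R^\alpha.
\]
By the Chapman--Kolmogorov identity, $1+\omega(2R)\le(1+\omega(R))^4$. Choose $R_0$ with
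$(1+M)R_0^\alpha\le\delta$ and $(1+C_*R_0^\alpha)^4\le1+\delta$, and with $\sqrt NR_0\le\varrho$ under (C).
If $R\le R_0/2$ is admissible, then so is $2R$. Since $2^{-k}R_0$ is admissible for large $k$, so is
$R_0$.
\end{proof}

\begin{proposition}\label{smooth}
Under {\rm(M)} or {\rm(C)}, all the estimates of Theorem \ref{main} hold for smooth coefficients, and $p$
is locally H\"older continuous on $\{t<T\}$, with constants independent of the smoothness.
\end{proposition}

\begin{proof}
\emph{Step 1: upper bounds.} The upper bound in \eqref{g1} is Lemma \ref{upper} with $R=R_0$. Let
$z=(t,x)$, $\tau=T-t$ and $r=c\sqrt\tau$. By \eqref{cov}, for $(\bar t,\bar x)\in H_{2r}(z)$ we have
\[
 (1-Cc^2)\cC(\tau)\le\cC(T-\bar t)\le(1+Cc^2)\cC(\tau),\qquad
 |\cC(\tau)^{-1/2}(e^{(T-\bar t)B}\bar x-e^{\tau B}x)|\le C.
\]
For small $c$, therefore, $\Gamma^{\mu+\e/2}(\cdot;T,y)\le C\Gamma^{\mu+\e}(z;T,y)$ on $H_{2r}(z)$. Lemma
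\ref{approx} a) and Proposition \ref{local} now give the gradient bounds and the H\"older continuity in
$(t,x)$.

\emph{Step 2: lower bound near the diagonal.} We claim that, for every $K$,
\begin{equation}\label{near}
 p(t,x;T,y)\ge c_K\tau^{-Q/2}\qquad\text{if }\tau\le R_0^2\text{ and }
 |D_{\sqrt\tau}^{-1}(y-e^{\tau B}x)|\le K.
\end{equation}
After rescaling by $\Psi_{(T,y),\sqrt\tau}$, we must bound $u(-1,x)$ from below for $|x|\le CK$. Since
$\int u(-\frac12,\xi)d\xi\ge\frac12$, the upper bound yields a point $|x_0|\le C$ with
$u(-\frac12,x_0)\ge c$. By H\"older continuity, $u(-\frac12,\cdot)\ge c/2$ on a ball of fixed radius
around $x_0$.

The diffusion started at $(-1,x)$ solves $dX=B(\sqrt\tau)X\,ds+(dZ,0)$, where $Z$ starts at $0$, has
bounded drift and has diffusion matrix $A$. By \eqref{cov} there is a deterministic path $\varphi$, with
$|\dot\varphi|\le C_K$, which steers $x$ to $x_0$ when used in place of $Z$. Hence $X_{-1/2}$ lies in the
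above ball if $\sup|Z-\varphi|<\eta$, for a fixed small $\eta$. This event has probability at least $c_K$,
by the usual support argument. Indeed, let $g=\eta^2-|Z-\varphi|^2$, stopped when it vanishes. The drift of
$g^3$ is at least $12\mu^{-1}g(\eta^2-g)-Cg^2\ge-C'g^3$, so that $\EE g^3\ge e^{-C'}\eta^6$. The
Feynman--Kac formula gives \eqref{near}.

\emph{Step 3: chaining.} Let $\lambda=\cC(\tau)^{-1}(y-e^{\tau B}x)$ and
$I=\langle\cC(\tau)\lambda,\lambda\rangle$. The control $(e^{(T-s)B^*}\lambda)^{(0)}$ steers $x$ to $y$
along a path $\xi(s)$, and it is bounded by $C\sqrt{I/\tau}$ in view of \eqref{cov}. Let
$n=\lceil I+T_0/R_0^2\rceil$ and $h=\tau/n$. Points of consecutive boxes $\xi(t+kh)+D_{\sqrt h}[-1,1]^N$
satisfy the condition in \eqref{near}, with a fixed $K$. By the Chapman--Kolmogorov identity,
$p\ge c^nh^{-Q/2}\ge c'\tau^{-Q/2}e^{-CI}$. This is the lower bound in \eqref{g1}.

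\emph{Step 4: continuity in $(T,y)$.} We adapt Nash's argument, see \cite{FS}. Fix $(t,x)$, $z_0=(T,y)$ and
$r_1=\frac12\min\{R_0,\sqrt\tau\}$. Let $\rho$ be $p(t,x;\cdot,\cdot)$ divided by its upper bound
$C\tau^{-Q/2}$, so that $0\le\rho\le1$ for times in $[T-2r_1^2,T+r_1^2]$. Let $\Omega(r)$ be the
oscillation of $\rho$ on $H_r(z_0)$ for $r<r_1$, and $\Omega(r)=1$ otherwise. For $r<r_1$, $z\in H_r(z_0)$
and $s=T-2r^2$, Proposition \ref{boot} gives
\[
 \rho(z)=\int\rho(s,\xi)k_z(\xi)\,d\xi+O(r^\alpha),\qquad k_z=p(s,\cdot\,;z)/W_s(z).
\]
By \eqref{g1}, the probability densities $k_z$ satisfy $\int\min\{k_z,k_{\bar z}\}\ge c$. For $K\ge2$, they
give mass at most $CK^{-i}$ to the complement of the section of $H_{K^ir}(z_0)$ at time $s$. Subtracting
from $\rho$ its infimum on the first of these sections, we get
\[
 \Omega(r)\le(1-c)\Omega(Kr)+C\sum_{i\ge1}K^{-i}\Omega(K^{i+1}r)+Cr^\alpha.
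\]
Choose $K$ large and then $\nu\in\,]0,\alpha]$ small, so that $(1-c)K^\nu+C\sum_iK^{-i+(i+1)\nu}<1$.
Induction over the scales gives $\Omega(r)\le C(r/r_1)^\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: existence.} We mollify the coefficients in $(t,x)$. This preserves all the assumptions. Let
$\cL_n$ and $p_n$ be the resulting operators and fundamental solutions. By Proposition \ref{smooth}, a
subsequence of $p_n$ converges locally uniformly to a function $p$. For each pole, the gradients of
$u_n=p_n(\cdot,\cdot;T,y)$ converge weakly in $L^2_{\rm loc}$ to that of $u=p(\cdot,\cdot;T,y)$. The
estimates and the Chapman--Kolmogorov identity pass to the limit. So does the bound
$e^{-M(T-t)}\le\int p_n\,dy\le e^{M(T-t)}$, which together with \eqref{g1} gives the terminal condition.

By Proposition \ref{local} ii), \eqref{class} holds for $u_n$ uniformly in $n$. It holds for $u$ by lower
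semicontinuity and Fatou's lemma. By Lemma \ref{pair},
\[
 \langle\p_{ij}u_n,a^n_{ij}\varphi\rangle=-\int\p_ju_n\,\p_i(a_{ij}^n\varphi)_r+O(r^{\alpha+\beta-1})
\]
uniformly in $n$. For fixed $r$, $\p_i(a^n_{ij}\varphi)_r\to\p_i(a_{ij}\varphi)_r$ in $L^2$. Letting
$n\to\infty$ and then $r\to0$, we obtain $\langle\cL u,\varphi\rangle=0$.

\emph{Step 2: a stability property.} Let now $u$ be any solution on $\cS_T$. Fix $(t,x)\in\cS_T$ and
$\chi\in C_c^\infty(]t,T[\,\times\R^N)$, and put $\rho_n=p_n(t,x;\cdot,\cdot)$. We claim that
\begin{equation}\label{claim}
 \langle\p_{ij}u,g_n\rho_n\rangle\longrightarrow0,\qquad g_n:=(a^n_{ij}-a_{ij})\chi.
\end{equation}
Let $r_k=2^{-k}$. Let $W^k(s,\cdot)=W_{\bar s}(s,\cdot)$ be built from $\cL_n$, where $\bar s$ is the
largest multiple of $r_k^2$ not exceeding $s$. For large $k$ we have $|W^k-1|\le Cr_k^\alpha$.

If $W>0$ and $Wh$ are adjoint solutions and $c$ is a constant, \eqref{ident} gives
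$\cL_n^*(W(h-c)^2)=W\langle A_n\nabla h,\nabla h\rangle$. We integrate this against a cut-off function for
$H_{r_k}(z)$ in $H_{2r_k}(z)$, separately on each time interval of the grid. The boundary terms are
controlled by $\sup|h-c|$, and we obtain $r_k\|\nabla h\|_{z,r_k}\le C\sup_{H_{2r_k}(z)}|h-c|$. With the
norm $N_r$ of Appendix \ref{sB}, taken near the support of $\chi$, it follows that
\[
 N_{r_k}(\rho_n/W^k)\le C,\qquad N_{r_k}(W^k/W^{k+1}-1)\le Cr_k^\alpha.
\]
Put $\phi_n^k=(g_n)_{r_k}\,\rho_n/W^k$. Since $N_r$ is submultiplicative,
$N_{r_k}(\phi_n^{k+1}-\phi_n^k)\le Cr_k^\alpha$ uniformly in $n$. For fixed $n$ the gradients $\nabla W^k$
are bounded, so also $N_{r_k}(\phi_n^k-(g_n\rho_n)_{r_k})\le C_nr_k^\alpha$. By \eqref{basic} and
\eqref{class},
\[
 \Big|\langle\p_{ij}u,g_n\rho_n\rangle+\int\p_ju\,\p_i\phi_n^k\Big|\le Cr_k^{\alpha+\beta-1}
 \qquad\text{uniformly in }n.
\]
For fixed $k$ the integral tends to zero as $n\to\infty$. Indeed, $(g_n)_{r_k}$ and its gradient tend to
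zero boundedly in measure, while $\nabla(\rho_n/W^k)$ is bounded in $L^2_{\rm loc}$. This proves
\eqref{claim}.

\emph{Step 3: uniqueness.} By \eqref{claim} and $\langle\cL u,\chi\rho_n\rangle=0$, we have
$\int u\,\cL_n^*(\chi\rho_n)=\langle\cL_nu,\chi\rho_n\rangle\to0$. In view of \eqref{ident}, this means
\[
 \int p(t,x;\cdot,\cdot)\big(u\,(\cL-a)\chi+\langle A\nabla\chi,\nabla u\rangle\big)=0.
\]
Let $\tilde p$ be a fundamental solution as in the statement, $u=\tilde p(\cdot,\cdot;T,y)$ and
$T-t\le T_0$. On strips away from the time $T$, $u$ is bounded and $\nabla u\in L^2$. Take
$\chi(s,\xi)=\chi_1(s)\chi_2(\xi/k)$, with $\chi_2=1$ near $0$, and let $k\to\infty$. We find that
$s\mapsto\int p(t,x;s,\xi)u(s,\xi)d\xi$ is constant. Letting $s\downarrow t$ identifies the constant:
\[
 \tilde p(t,x;T,y)=\int p(t,x;s,\xi)\,\tilde p(s,\xi;T,y)\,d\xi,\qquad t<s<T.
\]
We integrate against $g(y)$, with $g\in C_b$, and let $s\uparrow T$. By the terminal condition,
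$\int\tilde p\,g\,dy=\int p\,g\,dy$. Hence $\tilde p=p$ on the range of times where the bounds are assumed.
\qed

\section{Failure of the Gaussian bounds for small exponents}\label{s4}
In this section the variables are $(t,v,x)\in\R^3$ and $Y=\p_t+v\p_x$. Theorem \ref{counter} follows from
an instability of the model equation, which we prove in Sections \ref{s41} and \ref{s42}.

\begin{proposition}\label{instab}
There are $C,L>1$ and smooth functions $b_n(t,x)$, $f_n(t,v,x)$, compactly supported in $\{|t|<1\}$, with
\[
 0\le b_n\le L,\qquad\|f_n\|_\infty\le C2^{-n},\qquad\|\p_{vv}f_n\|_\infty\le CL^n,
\]
such that the bounded solution of $Yw_n=\frac12\p_{vv}((1+b_n)w_n+f_n)$ with $w_n=0$ for $t\le-1$ satisfies
$\|w_n\|_\infty=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\mu=L+2$. By Theorem \ref{dg}, after the reflection $(t,v)\mapsto(-t,-v)$, we have
$[w_n]_\gamma\le CL^n$. Fix $\alpha_0\in\,]0,\gamma[$ with $L^{\alpha_0/\gamma}<2^{1-\alpha_0/\gamma}$, and
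let $\delta$ be the constant of Proposition \ref{local} for $\mu$ and $\alpha_0$. By the maximum principle
and decay at infinity, $|w_n|$ attains its maximum at a point $z_n$ with time in $]-1,1]$. We multiply
$(f_n,w_n)$ by $\pm\delta/3$, so that $w_n(z_n)=\pm\delta/3$ with a sign of our choice. Put
\[
 A_n=1+b_n+\frac{f_n}{1+w_n}.
\]
The last term has supremum $O(2^{-n})$ and seminorm $[\,\cdot\,]_\gamma=O(L^n)$. By interpolation,
$[A_n]_{\alpha_0}\to0$. Moreover $Y(1+w_n)=\frac12\p_{vv}(A_n(1+w_n))$. Thus, for the operator
$Y+\frac12A_n\p_{vv}$, we have $W_{-1}=1+w_n$. Comparison with this solution gives $|W_s-1|\le\delta$ for
all $s$.

Let $(s,y)\in\R\times\R^2$ and $\lambda>0$. Take $n$ so large that
$\lambda^{-\alpha_0}[A_n]_{\alpha_0}\le1$ and $\mu^{-1}\le A_n\le\mu$. Choose $\Psi=\Psi_{z,\lambda}$ that
maps the time $-1$ to $s$, and maps $z_n$ to a point $(s',y')$ with $y'=e^{(s'-s)B}y$. For the coefficient
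$A_n\circ\Psi^{-1}$, the radius $(\delta/2)^{1/\alpha_0}$ is admissible. By Lemma \ref{upper}, its
fundamental solution $p^\lambda$ has a Gaussian upper bound independent of $\lambda$. Consequently, for
every $g\in C_b(\R^2)$,
\begin{equation}\label{factor}
 \int g(\xi)\,p^\lambda(s,\xi;s',y')\,d\xi\longrightarrow(1\pm\delta/3)\,g(y)\qquad\text{as }\lambda\to0.
\end{equation}

We now define $A$ on consecutive time intervals, starting from $(s_0,y_0)=(0,0)$ and $g_0=1$. Given
$(s_k,y_k)$ and a positive $g_k\in C_b$, we use the above coefficient on $[s_k,s_{k+1}[$, where
$(s_{k+1},y_{k+1})=(s',y')$. We set $g_{k+1}=\int g_k(\xi)p^\lambda(s_k,\xi;s_{k+1},\cdot)d\xi$. By
\eqref{factor}, we can take $\lambda$ so small that $s_{k+1}-s_k\le2^{-k-1}T_0$ and that
$g_{k+1}(y_{k+1})/g_k(y_k)$ is, as we wish, at least $1+\delta/4$ or at most $1-\delta/4$. We choose the
signs so that $\limsup g_k(y_k)=\infty$ and $\liminf g_k(y_k)=0$. Let $T_*=\lim s_k$, and $A=1$ outside
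$[0,T_*[$. By the Chapman--Kolmogorov identity, $g_k(y)=\int p(0,\xi;s_k,y)d\xi$. Since the same integral
of any Gaussian $\Gamma^{\bar\mu}$ equals $1$, the theorem follows.
\end{proof}

\subsection{Cells and a logarithmic gain}\label{s41}
For smooth $b=b(t,x)\ge0$ let $\cL_b=Y+\frac12(1+b)\p_{vv}$. Its diffusion is denoted by $(V,X)$, and we
call the equation \emph{free} where $b=0$. Since $(1+b)\p_{vv}u=\p_{vv}((1+b)u)$, the backward and forward
evolutions preserve integrals and are contractions in $L^1$ and $L^\infty$. No constant below depends on
$\|b\|_\infty$.

The construction is self-similar, in the spirit of convex integration. A thin obstacle on which $b$ is large
casts a shadow on a solution. The second velocity derivative of the shadow has the same $L^1$ mass at each
of many dyadic scales. (A related logarithmic divergence, in $L^\infty$, is used in \cite{DW}.) We collect
these contributions with small copies of the previous stage. The obstacles are arranged as in a dilute
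Lorentz gas.

Let $g_\sigma$ be the centred normal density of variance $\sigma$. Fix
$\vartheta\in C_c^\infty(]-\frac14,\frac14[)$ with $\vartheta\ge0$ and $\int\vartheta=1$. The parameters
$R$, $K\ge3$ and $\kappa$ will be chosen later. Let $\cQ=\{|t|<1,\,|v|<K,\,|x|<1\}$ and
\[
 \cD u(t,v,x)=\int_{|y|<K-1}\big(u(t,v+y,x)-u(t,v,x)\big)g_1(y)\,dy,\qquad
 \Phi_t(u)=\iint\vartheta(v)\vartheta(x)\,\cD u(t,v,x)\,dv\,dx.
\]
An \emph{array} of $b$ is a finite sum $\sum_ib(t,x-x_i-tv_i)$ such that the parallelograms
$\{|t|<1,\,|x-x_i-tv_i|<1\}$ are disjoint.

\begin{definition}\label{cell}
A \emph{cell} is a pair $0\le b\in C_c^\infty(]-1,1[^2)$, $f\in C_c^\infty(\cQ)$ such that:
\begin{itemize}
\item[i)] $\iint b\,dt\,dx\le R^{-3}$;
\item[ii)] for every array $\tilde b$ of $b$, the diffusion of $\cL_{\tilde b}$ satisfies
$\EE\int\tilde b(s,X_s)ds\le\kappa$, from any starting time and point;
\item[iii)] there is a probability measure $\nu$ on $]-1,1[$ such that, for every smooth solution of
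$\cL_bu=0$ in $\cQ$, the number $\Lambda(u):=\int f\,\p_{vv}u$ satisfies
$\big|\Lambda(u)-\int\Phi_t(u)\,\nu(dt)\big|\le R^{-3}\sup_\cQ|u|$.
\end{itemize}
\end{definition}

In particular $|\Lambda(u)|\le3\sup_\cQ|u|$. A first cell is $b=0$, $f=\vartheta(t)\vartheta(x)F(v)$ with
$F''=\cD\vartheta$. Here $F$ can be taken with compact support in $]-K,K[$, because $\cD\vartheta$ has zero
mean and zero first moment.

Given a cell and an integer $J\ge1$, put $r_j=2^{-j}$, $\rho_j=r_j/R$ and
\[
 \Psi_{ji}=\Psi_{(-r_j^2,\ i\rho_j,\ -r_j^2i\rho_j),\,\rho_j},\qquad
 b^{\rm fan}=\sum_{j=1}^J\sum_{i\in\mathbb Z}b\circ\Psi_{ji}^{-1}.
\]
For large $R$ the copies live on disjoint parallelograms of the $(t,x)$-plane, all pointing to the origin.
Those with the same $j$ form a \emph{row}, contained in $\{|t+r_j^2|<\rho_j^2\}$.

\begin{lemma}\label{fan}
There are absolute constants $R,C,c_1>0$ such that, for all $K,\kappa,J$ and every cell, the following
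holds.
\begin{itemize}
\item[a)] Let $\psi_0(x)\ge0$ be bounded, supported in $\{|x|\le r_J^3/R\}$, with integral $m_0$. Let
$\psi$ be the bounded solution of $\cL_{b^{\rm fan}}\psi=0$ for $t<0$ with $\psi(0,v,x)=\psi_0(x)$. Then
$0\le\psi\le Cm_0|t|^{-3/2}$. Moreover $\Lambda(\psi\circ\Psi_{ji})$ does not depend on $i$, and
\[
 \Lambda(\psi\circ\Psi_{ji})\le-c_1m_0r_j^{-3}.
\]
\item[b)] There is a solution of $\cL_bu=0$ for $t<1$, whose datum $u(1,\cdot)$ is a Gaussian function
independent of the cell, such that $\Lambda(u)\le-c_1$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ do not depend on $R$. We use the coordinates $(t,v,\xi)$, $\xi=x-tv$, in which
$Y$ becomes $\p_t$ and $\p_v$ becomes $\p_v-t\p_\xi$. Row $j$ is invariant under $v\mapsto v+\rho_j$ at
fixed $\xi$, and so are the later rows. Hence $\psi$ is periodic in $v$, and $\Lambda(\psi\circ\Psi_{ji})$
is independent of $i$. Denoting by a bar the average over a period,
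\begin{equation}\label{avg}
 \p_t\bar\psi+\tfrac12t^2\p_{\xi\xi}\big(\bar\psi+\overline{b^{\rm fan}\psi}\big)=0.
\end{equation}
In particular $\int\bar\psi\,d\xi=m_0$. Each interval $[t,t/2]$ contains a free interval of length $c|t|$,
on which $\psi$ has a period at most $|t|^{1/2}$. There the evolution is a convolution with a normal
density of covariance comparable to $\operatorname{diag}(|t|,|t|^3)$. Together with the maximum principle,
this gives $\psi\le Cm_0|t|^{-3/2}$.

To estimate $\Lambda$, we rescale so that $r_j=1$ and $m_0=1$, and take $i=0$. Put $\rho=1/R$ and
$\Psi=\Psi_{j0}$. Now $\psi_0$ is supported in $\{|x|\le\rho\}$, and the later rows lie in
$\{t>-\frac13\}$. By i), the integral in time of $\overline{b^{\rm fan}}$ over a row of scale $r$ is at
most $C\rho^3r^2$. Duhamel's formula for \eqref{avg} and the bound on $\psi$ give
$|\bar\psi(-\frac12,\cdot)-g_{1/24}*\psi_0|\le C\rho^3$. Also $|\psi-\bar\psi|\le C\rho$ at $t=-\frac12$,
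because there $\psi$ has bounded gradient and period at most $\rho$. Hence
$|\psi-g_{|t|^3/3}(\xi)|\le C\rho$ at $t=-\frac12$.

Let $\psi^0$ be the free continuation of $\psi$ to $t<-\frac12$. The function $g_{|t|^3/3}(\xi)$ is a free
solution as well. Returning to the original coordinates, for $-2\le t\le-\frac34$ we obtain
\[
 \big|\p_{vv}\psi^0-t^2g''_{|t|^3/3}(x-tv)\big|\le C\rho,\qquad\int|\p_{vv}\psi^0(t,v,x)|\,dv\le C.
\]
The second bound holds because $|\p_{vv}\psi^0|$ is dominated by the convolution in $\xi$ of
$\bar\psi(-\frac12,\cdot)$ with a Gaussian. Since $g_{1/3}''(0)<0$, Taylor's formula yields
$\Phi_s(\psi^0\circ\Psi)\le-c\rho^2+C\rho^3$ for $|s|<1$, uniformly in $K\ge3$.

In the row under consideration, $\psi-\psi^0$ solves the equation with source
$-\frac12b^{\rm fan}\p_{vv}\psi^0$ and zero terminal datum. The strip $\{|x|<|t|\rho/2\}$ is a fundamental
domain for the periodicity and contains one copy of $b$, of integral at most $\rho^8$. By $L^1$ contraction,
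the $L^1$ norm of $\psi-\psi^0$ on this strip is at most $C\rho^8$ at each time. Thus
$|\Phi_s((\psi-\psi^0)\circ\Psi)|\le C\rho^4$. By iii), $\Lambda(\psi\circ\Psi)\le-c\rho^2+C\rho^3$, which
proves a) for large $R$.

For b), let $u^0=\Gamma^1(\cdot,\cdot;1,0)\circ\Psi_{0,\rho}$, and let $u$ solve $\cL_bu=0$ with
$u(1,\cdot)=u^0(1,\cdot)$. As above, $\Phi_s(u^0)\le-c\rho^2+C\rho^3$ and
$\|u(s,\cdot)-u^0(s,\cdot)\|_{L^1}\le C\rho^3$. We conclude by iii).
\end{proof}

\subsection{The iteration}\label{s42}
From now on $R$ is fixed as in Lemma \ref{fan}.

\begin{lemma}\label{iter}
There are $K,\kappa$ and $L>1$ such that, for every cell $(b,f)$, there is a cell $(b',f')$ with
\[
 \|b'\|_\infty\le\max\{\|b\|_\infty,L\},\qquad\|f'\|_\infty\le\tfrac12\|f\|_\infty,\qquad
 \|\p_{vv}f'\|_\infty\le L\|\p_{vv}f\|_\infty.
\]
\end{lemma}

\begin{proof}
The parameters are chosen in the following order, independently of the cell. First, $\eta\in\,]0,1[$ is
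small in terms of $R$ and $c_1$. Next, $K$ is such that a Brownian motion leaves $]-(K-1),K-1[$ before time
$2$ with probability at most $\eta$. Then $J$ is such that $c_1J/(4R^6)\ge2\|\vartheta\|_\infty^2$, and
$h=r_J^3/(2R)$. Finally $r$ is small, and $\tau$ is small in terms of $r$. We set
\[
 \kappa=r^{-3/4},\qquad\ell=R^3hr.
\]
The symbols $O(\cdot)$ and $o(1)$ refer to $r\to0$. They may depend on $\eta,K,J$, but are uniform in the
cell and in the solution $u$ below. The constants $C$ are absolute.

\emph{Step 1: construction.} Let $t_k=k\ell$ and $x_l=2lr^2$ range over $[-\frac14,\frac14]$, and let
$n\ge1/(4\ell)$ be the number of times $t_k$. Fix a smooth $\sigma$ with
$\one_{[-h,h]}\le\sigma\le\one_{[-(1+\eta)h,(1+\eta)h]}$. At each $(t_k,x_l)$ we place an obstacle, preceded
by a truncated fan. Namely, with $\Psi_{klji}=\Psi_{(t_k,0,x_l),r}\circ\Psi_{ji}$ and $v_{ji}=ri\rho_j$, let
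\begin{align*}
 b'&=\sum_{k,l}\frac1\tau\,\vartheta\Big(\frac{t-t_k}\tau-\frac12\Big)\,
 \sigma\Big(\frac{x-x_l}{r^3}\Big)+\sum_{k,l,j}\ \sum_{i:\,|v_{ji}|\le1}b\circ\Psi_{klji}^{-1},\\
 f'&=-\frac1Z\sum_{k,l,j,i}\vartheta(v_{ji})\,\vartheta(x_l)\,f\circ\Psi_{klji}^{-1},\qquad
 Z=-\frac{nr}2\sum_{j=1}^J\rho_j^3\Lambda_j.
\end{align*}
Here $\Lambda_j=\Lambda(\psi\circ\Psi_{ji})\le-2c_1hr_j^{-3}$, where $\psi$ is given by Lemma \ref{fan} for
$\psi_0=\one_{[-h,h]}$. Hence $Z\ge c_1J/(4R^6)\ge2\|\vartheta\|_\infty^2$. The fan at $(t_k,x_l)$ lies in
$\{t_k-r^2<t<t_k,\ |x-x_l|<r^2/2\}$, so all the obstacles and parallelograms are disjoint. The three
inequalities of the statement follow, with $L=\max\{\|\vartheta\|_\infty/\tau,(r\rho_J)^{-2}\}$.

There are $(1+o(1))/(8\ell r^2)$ obstacles, each of integral at most $4hr^3$. There are $O(r^{-4})$ copies
of $b$, each of integral $O(r^5)$. Thus $\iint b'\le\frac12R^{-3}+o(1)$, which proves i).

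\emph{Step 2: property ii).} Let $\tilde b$ be an array of $b'$. During each row, $\tilde b$ is a rescaled
array of $b$. By ii) for $b$ and the Markov property,
\begin{equation}\label{rows}
 \EE\int_{t_k-r^2}^{t_k}\tilde b(s,X_s)\,ds\le\kappa\sum_j(r\rho_j)^2\le r^{5/4}.
\end{equation}
Each interval $[t_k,t_k+\tau]$ contributes at most $1$. We show that its expected contribution is
$O(r^{1/2})$ if the process starts before $t_{k-1}+\tau$.

We condition on the state at time $t_{k-1}+\tau$. After a Galilean change of variables it is $(0,0)$. A free
interval of length at least $\ell/2$ follows, so $(V_{t_k},X_{t_k})$ has density at most $C\ell^{-2}$. By
\eqref{rows} and Doob's inequality, outside an event of probability $O(r^{1/2})$ we have
$|V_{t_k}|\le r^{-1/4}\ell^{1/2}$ and $|X_{t_k}|\le r^{-1/4}\ell^{3/2}$. Let $s\in[t_k,t_k+\tau]$. For small
$\tau$, we have $|X_s-X_{t_k}|\le r^3$ outside an event of probability at most $r$. The $r^3$-neighbourhood
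of the support of $\tilde b(s,\cdot)$ is covered by intervals of length $O(r^3)$ whose centres are at least
$2r^2$ apart. Since $\ell^{3/2}\gg r^2$, it fills a fraction $O(r)$ of the above range of $X_{t_k}$. So
$\tilde b(s,X_s)\ne0$ with probability $O(r^{1/2})+O(r^{-1/2}\cdot r)$, as claimed.

Since $n=O(1/r)$, the total is at most $2+O(r^{-1/2})$, which is less than $\kappa$ for small $r$.

\emph{Step 3: crossing an obstacle.} Let $\cL_{b'}u=0$ and $|u|\le1$ in $\cQ$, and put
$u^+=u(t_k+\tau,\cdot)$. The equation is free during a time $\ell/2$ after $t_k+\tau$. The interior estimates
for the free equation give
\begin{equation}\label{lip}
 |\p_vu^+|=O(r^{-1/2}),\qquad|\p_xu^+|=O(r^{-3/2})\qquad\text{for }|v|\le K-\tfrac12,\ |x|\le\tfrac12.
\end{equation}
Start the diffusion at $(t_k,v,x)$, with $|v|\le\frac12$ and $|x-x_l|\le r^2$, and put $y=(x-x_l)/r^3$. As
$\tau\to0$, the displacement of $X$ during $[t_k,t_k+\tau]$ tends to zero. Meanwhile $V$ is a time-changed
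Brownian motion whose total clock tends to $\sigma(y)$. We stop when $|V|=K-\frac12$. For small $\tau$ we
find that $u(t_k,v,x)$ is within $C\eta+o(1)$ of $(u^++\cD u^+)(v,x)$ if $|y|\le h$, and within $o(1)$ of
$u^+(v,x)$ if $|y|\ge(1+\eta)h$.

Fix $(j,i)$ with $|v_{ji}|\le\frac14$, and set $U=u^+(v_{ji},x_l)$ and $U'=\cD u^+(v_{ji},x_l)$. By
\eqref{lip}, for $|v-v_{ji}|\le r^{3/5}$ and $|x-x_l|\le r^2$,
\begin{equation}\label{kick}
 \big|u(t_k,v,x)-U-U'\one_{|y|\le h}\big|\le\psi_1(y)+o(1),\qquad
 \psi_1=C\eta\one_{|y|\le h}+2\cdot\one_{h<|y|\le(1+\eta)h}.
\end{equation}
Note that $\int\psi_1\le C\eta h$ and that $\psi_1$ is supported in $\{|y|\le r_J^3/R\}$.

\emph{Step 4: property iii).} Start the diffusion at a point of $\Psi_{klji}(\cQ)$. By \eqref{rows} and
Doob's inequality, $|V-v_{ji}|\le r^{3/5}$ up to time $t_k$, outside an event of probability $O(r^{1/20})$.
While this bound holds, $X_t-x_l=(t-t_k)v_{ji}+O(r^{13/5})$. The path then meets neither another fan nor the
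copies omitted in the truncation, whose velocities exceed $1$ in absolute value. It therefore coincides with
the diffusion of the rescaled infinite fan driven by the same Brownian motion.

We take expectations in \eqref{kick} and apply the upper bound of Lemma \ref{fan} to the datum $\psi_1$. This
gives
\[
 \sup_\cQ\big|u\circ\Psi_{klji}-U-U'\,\psi\circ\Psi_{ji}\big|\le C\eta hr_j^{-3}+o(1).
\]
The function on the left is annihilated by $\cL_b$ in $\cQ$. Hence
\[
 \big|\Lambda(u\circ\Psi_{klji})-U'\Lambda_j\big|\le\big(C\eta/c_1+o(1)\big)|\Lambda_j|.
\]
By scaling, $\int(f\circ\Psi_{klji}^{-1})\,\p_{vv}u=(r\rho_j)^4\Lambda(u\circ\Psi_{klji})$. The points
$(v_{ji},x_l)$ form a grid of mesh $r\rho_j\times2r^2$. By \eqref{lip}, the Riemann sums satisfy
\[
 2r^3\rho_j\sum_{l,i}\vartheta(v_{ji})\vartheta(x_l)\,\cD u^+(v_{ji},x_l)=\Phi_{t_k+\tau}(u)+o(1),\qquad
 2r^3\rho_j\sum_{l,i}\vartheta(v_{ji})\vartheta(x_l)=1+o(1).
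\]
Summing over $j$ and $k$, and recalling the definition of $Z$, we obtain
\[
 \Big|\int f'\,\p_{vv}u-\frac1n\sum_k\Phi_{t_k+\tau}(u)\Big|\le C\eta/c_1+o(1)\le R^{-3}.
\]
This is iii), with $\nu$ the uniform measure on the times $t_k+\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{instab}]
Starting from the first cell, Lemma \ref{iter} gives cells $(b_n,f_n)$ with the required bounds. Let $u$ be
the solution of Lemma \ref{fan} b) for $b_n$. Then
$\frac{d}{dt}\iint w_nu\,dv\,dx=\frac12\iint f_n\p_{vv}u\,dv\,dx$, so that
$\iint w_n(1,\cdot)u(1,\cdot)\le-c_1/2$. Since $u(1,\cdot)$ is a fixed integrable function, the norms
$\|w_n\|_\infty$ are bounded away from zero. It remains to divide $f_n$ by $\|w_n\|_\infty$.
\end{proof}

\appendix
\section{Scaling and compactness}\label{sA}
Let $B(r)=r^2D_r^{-1}BD_r$. Its blocks are $r^{2(k+1-j)}B_{jk}$. Hence $B(r)=B(0)+O(r^2)$, where $B(0)$
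retains only $B_1,\dots,B_q$, and every $B(r)$ satisfies Assumption \ref{a2}. Let $Y_r$ be the
corresponding transport field. We have $r^2(\cL u)\circ\Psi_{z,r}=\cL_{z,r}(u\circ\Psi_{z,r})$, where
$\cL_{z,r}$ has matrix $B(r)$ and coefficients $A$, $ra_i$, $r^2a$ composed with $\Psi_{z,r}$. If
$\Psi_{\zeta,\theta}$ is built with $B(r)$, then
$\Psi_{z,r}\circ\Psi_{\zeta,\theta}=\Psi_{\Psi_{z,r}(\zeta),\theta r}$.

For fixed $\zeta=(\sigma,y)\in\cK_1$, the map $z\mapsto\Psi_{z,r}(\zeta)$ has Jacobian
$e^{r^2\sigma\tr B}$. This map and its inverse move points of $\cK_1$ by at most $C_0r$. Since
$|\cK_{1/2}|=1$, for $F\ge0$, $s\le1$ and small $r$ we get
\begin{equation}\label{fub}
 \int_{\cK_{s-C_0r}}F\le2\int_{\cK_s}\int_{\cK_{1/2}}F(\Psi_{z,r}(\zeta))\,d\zeta\,dz.
\end{equation}
Next, $r(e^{r^2sB^*}\xi)^{(0)}=(e^{sB(r)^*}D_r\xi)^{(0)}$. By Assumption \ref{a2}, this function of $s$
vanishes on an interval only if $\xi=0$. By compactness, for bounded $r$,
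\begin{equation}\label{cov}
 C^{-1}|D_r\xi|^2\le\int_0^{r^2}|(e^{\pm sB^*}\xi)^{(0)}|^2ds
 \le r^2\sup_{|s|\le2r^2}|(e^{sB^*}\xi)^{(0)}|^2\le C|D_r\xi|^2.
\end{equation}
All these estimates hold uniformly when $B$ is replaced by $B(\rho)$, $0\le\rho\le1$.

The next lemma is a qualitative form of the hypoelliptic transfer of regularity; compare \cite{Bo}.

\begin{lemma}\label{compact}
Let $r_n\to0$ and let $W_n\to1$ uniformly on $\cK_1$. Assume that $u_n$ and $\nabla u_n$ are bounded in
$L^2_{\rm loc}(\cK_1)$, and that $Y_{r_n}(W_nu_n)$ is a sum of velocity derivatives of order at most two of
functions bounded in $L^2_{\rm loc}(\cK_1)$. Then $(u_n)$ is relatively compact in $L^2_{\rm loc}(\cK_1)$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\cK_1)$ and let $h_n(t,\xi)$ be the Fourier transform of
$x\mapsto(\chi W_nu_n)(t,e^{tB(r_n)}x)$. Put $\xi_t=e^{-tB(r_n)^*}\xi$ and $\pi=|\xi_t^{(0)}|$. The
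assumptions give, for $\lambda\ge1$,
\[
 \|h_n\one_{\pi>\lambda}\|_{L^2}\le C/\lambda+o(1),\qquad\|(1+\pi)^{-2}\p_th_n\|_{L^2}\le C.
\]
Fix $\lambda\ge1$, $\rho_0\in\,]0,1[$ and a large constant $C_2$. Suppose that $|t|\le1$,
$\pi(t,\xi)\le\lambda$ and $|\xi|\ge K$, with $K$ large in terms of $\lambda,\rho_0$. By continuity there is
$\rho\le\rho_0$ with $\rho^{-1}|D_\rho\xi_t|=C_2\lambda$. By \eqref{cov}, on $[t,t+\rho^2]$ we have
$\pi\le C\lambda$, and $\pi>\lambda$ on a fixed fraction of this interval. Comparing $h_n(t,\xi)$ with its
values on that fraction, we get
\[
 |h_n(t,\xi)|\le C\mathcal M(h_n\one_{\pi>\lambda})(t,\xi)
 +C\rho_0^2\lambda^2\mathcal M\big((1+\pi)^{-2}\p_th_n\big)(t,\xi),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal function in $t$. Hence
$\limsup_n\|h_n\one_{|\xi|\ge K}\|_{L^2}\le C/\lambda+C\rho_0^2\lambda^2$, which is arbitrarily small. On
$\{|\xi|\le K\}$, $\p_th_n$ is bounded in $L^2$. The supports in $(t,x)$ are bounded, so the
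Riesz--Kolmogorov criterion applies. The claim follows because $B(r_n)\to B(0)$ and $W_n\to1$.
\end{proof}

\section{A product estimate}\label{sB}
Fix $0\le\chi\in C_c^\infty(\cK_{1/4})$ with $\int\chi=1$. For $0<r\le1$ define $\chi_z$ by
\begin{equation}\label{part}
 \chi_z(\Psi_{z,r}(s,y))=r^{-Q-2}e^{r^2s\tr B}\chi(s,y).
\end{equation}
The change of variables $z\mapsto\Psi_{z,r}^{-1}(\bar z)$ shows that $\int\chi_z(\bar z)\,dz=1$ for every
$\bar z$. Set $N_r(\phi)=\|\phi\|_\infty+r\sup_z\|\nabla\phi\|_{z,r}$.

\begin{lemma}\label{pair}
Let $\phi$ have compact support, let $K$ be a compact neighbourhood of this support, and let
$\nabla u\in L^2$ near $K$. For all small $r$ and $i,j\le d$,
\begin{equation}\label{basic}
 \Big|\int\p_ju\,\p_i\phi\Big|\le\frac Cr\,N_r(\phi)\int_K\cE(u;z,r)\,dz.
\end{equation}
Assume moreover that $\int_K\cE(u;z,r)dz\le Sr^\beta$ for $r\le r_0$, with $\beta>1-\alpha$, and that
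$\|\phi\|_\infty+[\phi]_\alpha\le1$. Then the limit $\langle\p_{ij}u,\phi\rangle$ exists, and for small $r$
\[
 \Big|\langle\p_{ij}u,\phi\rangle+\int\p_ju\,\p_i\phi_r\Big|\le CSr^{\alpha+\beta-1},\qquad
 |\langle\p_{ij}u,\phi\rangle|\le C\big(S+\|\nabla u\|_{L^2(K)}\big).
\]
If $u$ or $\phi$ is smooth, $\langle\p_{ij}u,\phi\rangle$ has its usual meaning.
\end{lemma}

\begin{proof}
For any $\xi\in\R^d$,
\[
 \Big|\int\p_ju\,\p_i(\chi_z\phi)\Big|=\Big|\int(\p_ju-\xi_j)\,\p_i(\chi_z\phi)\Big|
 \le Cr^{-1}N_r(\phi)\|\nabla u-\xi\|_{z,r}.
\]
Minimizing in $\xi$ and integrating in $z$ gives \eqref{basic}. For $r/2\le\bar r\le r$ we have
$N_r(\phi_r-\phi_{\bar r})\le Cr^\alpha$. Applying \eqref{basic} to these differences and summing over dyadic
radii proves the existence of the limit and the first bound. The second follows by fixing $r$, and the last
statement by integrating by parts.
\end{proof}

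\end{document}
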